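\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\Sph{{\mathbb{S}}}
\newcommand\tr{\operatorname{tr}}
\newcommand\var{{\mathbf{V}}}
\newcommand\K{{\mathbf{K}_{d,k}}}
\newcommand\muM{{\mu_{\mathcal{M}}}}
\newcommand\muG{{\mu_{\mathcal{G}}}}
\def\M#1{{\mathcal{M}}_{d,#1}}
\def\G#1{{\mathcal{G}}_{d,#1}}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
  \newtheorem*{remark}{Remark}

\title[The sharp $k$-plane Strichartz inequality]{A short proof of the sharp $k$-plane Strichartz inequality for the Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp $k$-plane Strichartz inequality of Bennett, Bez, Flock, Guti\'errez and Iliopoulou, including the characterisation of its extremisers, for all $d\geq2$ and $1\leq k\leq d-1$. The inequality holds for each direction of the $k$-plane separately, by one application of Plancherel's theorem. In the case of equality, pairing with test functions gives a linear first-order differential equation whose solutions are gaussians. We also correct the value of the best constant given in the arXiv version of their paper.
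\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The aim of this paper is to give an elementary proof of a theorem of Bennett, Bez, Flock, Guti\'errez and Iliopoulou \cite{BBFGI} on the $k$-plane transform of $|u|^2$, where $u$ is a free Schr\"odinger wave on $\R^d$. We describe the planar case first, since it needs little notation and shows the whole argument.

Let $u$ solve $i\partial_tu+\Delta_xu=0$ with initial datum $f\in L^2(\R^2)$. Parametrise the set $\mathcal{L}$ of lines in the plane by
\[
\ell_{\theta,s}=\{x: x\cdot e_\theta=s\},\qquad e_\theta=(\cos\theta,\sin\theta),\quad 0\leq\theta<\pi,\quad s\in\R,
\]
give it the measure $d\theta\,ds$, and write $Xh(\ell)=\int_\ell h$ for the X-ray transform.

\begin{theorem}\label{thm:main2}
For nonzero $f\in L^2(\R^2)$,
\begin{equation}\label{main2}
\|X(|u|^2)\|_{L^3(\R\times\mathcal{L})}\leq\Big(\frac{\pi}{2\sqrt3}\Big)^{1/3}\|f\|_2^2.
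\end{equation}
The extremisers are exactly the functions $e^{a|x|^2+b\cdot x+c}$ with $\mathrm{Re}(a)<0$, $b\in\C^2$ and $c\in\C$.
\end{theorem}

This is \cite[Theorem 1.1]{BBFGI}, except that $\pi/2$ is printed there in place of $\pi/(2\sqrt3)$. (All references to \cite{BBFGI} are to the arXiv version.) The printed inequality follows from \eqref{main2}, but its constant is not attained. Section \ref{sec:constant} traces the discrepancy to a Jacobian.

The proof in \cite{BBFGI} integrates over all directions at the outset. Drury's identity \cite{Drury} turns the result into the pairing of $|u\otimes\cdots\otimes u|^2$ with a distribution supported on a determinantal variety. That distribution is defined by analytic continuation, and its Fourier transform is studied through formulae of Rubin \cite{Rubin}. The problem is then reduced to an extension estimate on a sphere, for which the convolution of this Fourier transform with surface measure has to be computed. The extremisers are found by appealing to the solution of the Maxwell--Boltzmann functional equation.

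None of these steps is needed if the direction is kept fixed until the end. The triples $(x_1,x_2,x_3)$ lying on a common line with normal $e_\theta$ form a \emph{linear subspace} of $\R^6$, namely the orthogonal complement of the plane
\[
W_\theta=\{(s_1e_\theta,s_2e_\theta,s_3e_\theta): s_1+s_2+s_3=0\}.
\]
Plancherel's theorem on $W_\theta^\perp\times\R$ gives
\[
\int_\R\int_\R X(|u(\cdot,t)|^2)(\ell_{\theta,s})^3\,dsdt=\frac{1}{2\sqrt3}\,\|A_\theta(f\otimes f\otimes f)\|_2^2,
\]
where $A_\theta$ averages over the rotations of $W_\theta$. As $A_\theta$ is an orthogonal projection, \eqref{main2} follows on integrating in $\theta$. Equality forces $f\otimes f\otimes f$ to be annihilated by the generator of these rotations. Pairing that relation with test functions in two of the three variables leaves the differential equation of a gaussian in the third.

Several of the ideas used here come from earlier work. Fixing the direction of a Radon transform of $|u|^2$ goes back to the bilinear identities of Planchon and Vega \cite{PV}. Beltran and Vega \cite{BV} prove such identities by Plancherel's theorem and then average over directions. Sharp Strichartz inequalities were obtained from the space-time Plancherel theorem by Foschi \cite{Foschi}, and from a projection onto rotation-invariant functions by Hundertmark and Zharnitsky \cite{HZ}. The closest work is Carneiro's extension \cite{Carneiro} of \cite{HZ}, which is identified in \cite{BBFGI} as the formal case $k=0$. Our Lemma \ref{lem:trace} is his representation lemma with a general subspace in place of the diagonal. The main observation of the present paper is that this elementary identity suffices for every $k$.

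For the extremisers, rotation invariance is also differentiated in \cite{HZ} and \cite{Carneiro}. Those arguments use logarithmic derivatives, and so require a smoothing step and a proof of non-vanishing. We avoid both by testing in the other variables and solving for the gradient, a device used for the Landau equation by Desvillettes \cite{Desvillettes}. A short treatment of the Maxwell--Boltzmann equation itself is given by Hundertmark and Lee \cite{HL}. No result from any of these papers is assumed below.

\section{Results in higher dimensions}\label{sec:HD}

\subsection*{Notation}
Throughout, $d\geq2$ and $1\leq k\leq d-1$, and we abbreviate
\[
m=d+1,\qquad n=d-k,\qquad D=dm,\qquad N=(m-1)n.
\]
Thus $m\geq3$ and $N\geq2$. Affine subspaces carry their Lebesgue measure, and $P_E$ is the orthogonal projection onto a subspace $E$.

Our normalisations are those of \cite{BBFGI}. The Grassmannian $\G{n}$ of $n$-dimensional subspaces of $\R^d$ has the invariant measure $\muG$ of total mass
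\[
\frac{|\Sph^{d-1}|\cdots|\Sph^{d-n}|}{|\Sph^{n-1}|\cdots|\Sph^0|},
\]
a number which is unchanged when $n$ is replaced by $k$. Every affine $k$-plane is uniquely of the form $\Pi=y+E^\perp$ with $E\in\G{n}$ and $y\in E$, and the set $\M{k}$ of such planes has the measure $d\muM=dy\,d\muG(E)$. The $k$-plane transform is $T_{d,k}h(\Pi)=\int_\Pi h$, and $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$.

For $\xi=(\xi_1,\dots,\xi_m)\in(\R^d)^m=\R^D$, let
\[
\bar\xi=\frac1m\sum_{i=1}^m\xi_i,\qquad \var_\xi=\frac1m\sum_{i=1}^m(\xi_i-\bar\xi)(\xi_i-\bar\xi)^T
\]
be the mean and the covariance matrix of the points $\xi_i$. The weight and the constant in the inequality are
\[
I_{d,k}(\xi)=\int_{\G{n}}\big(\tr(P_E\var_\xi)\big)^{\frac{N-2}{2}}\,d\muG(E),
\qquad
\K=\frac{\pi|\Sph^{N-1}|}{(2\pi)^{D+N}}\,m^{\frac{N-n-2}{2}}.
\]
Finally, $f_1,\dots,f_m$ are nonzero functions in $L^2(\R^d)$, and
\[
u_i(\cdot,t)=e^{it\Delta}f_i,\qquad G=\widehat{f_1}\otimes\cdots\otimes\widehat{f_m}.
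\]

\subsection*{Statements of results in general dimensions}
The main theorem is \cite[Theorem 2.1]{BBFGI}, with the corrected constant.

\begin{theorem}\label{thm:main}
We have
\begin{equation}\label{main}
\int_\R\int_{\M{k}}\prod_{i=1}^{m}T_{d,k}(|u_i(\cdot,t)|^2)(\Pi)\,d\muM(\Pi)dt
\leq\K\int_{\R^D}\prod_{i=1}^m|\widehat{f_i}(\xi_i)|^2I_{d,k}(\xi)\,d\xi.
\end{equation}
The constant is optimal. The two sides are finite and equal if and only if
\begin{equation}\label{gauss}
f_i(x)=e^{a|x|^2+b\cdot x+c_i}\qquad(1\leq i\leq m)
\end{equation}
with $\mathrm{Re}(a)<0$, $b\in\C^d$ and $c_i\in\C$.
\end{theorem}

Since $I_{2,1}=\pi$ and $(2\pi)^6\mathbf{K}_{2,1}=1/(2\sqrt3)$, this contains Theorem \ref{thm:main2}.

We deduce Theorem \ref{thm:main} from an inequality for a single direction. For $E\in\G{n}$ put
\[
\Lambda_E=\int_\R\int_E\prod_{i=1}^mT_{d,k}(|u_i(\cdot,t)|^2)(y+E^\perp)\,dydt,
\]
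and consider the $N$-dimensional subspace
\[
W_E=\{(\xi_1,\dots,\xi_m)\in E^m:\xi_1+\cdots+\xi_m=0\}
\]
of $\R^D$. A function on $\R^D$ is \emph{radial in} a subspace $W$ if it agrees almost everywhere with a function of $P_{W^\perp}\xi$ and $|P_W\xi|$.

\begin{theorem}\label{thm:direction}
For every $E\in\G{n}$,
\begin{equation}\label{direction}
\Lambda_E\leq\K\int_{\R^D}|G(\xi)|^2\big(\tr(P_E\var_\xi)\big)^{\frac{N-2}{2}}\,d\xi.
\end{equation}
Equality holds for the data \eqref{gauss}. Whenever the two sides are finite and equal, $G$ is radial in $W_E$.
\end{theorem}

The cases of equality are then settled by the following.

\begin{proposition}\label{prop:gauss}
Let $g_1,\dots,g_m\in L^2(\R^d)$ be nonzero, and suppose that $g_1\otimes\cdots\otimes g_m$ is radial in $W_E$ for a dense set of $E\in\G{n}$. Then $g_1,\dots,g_m$ have the form \eqref{gauss}.
\end{proposition}

\begin{remark}
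Nothing is lost by assuming that $f_i\in L^2$. Suppose that the $\widehat{f_i}$ are merely measurable and nonzero, and that the right-hand side of \eqref{main} is finite. By Fubini's theorem there are $E$ and $\xi_2,\dots,\xi_m$, with $\prod_{i\geq2}\widehat{f_i}(\xi_i)\neq0$ and $P_E\xi_2\neq P_E\xi_3$, for which the $\xi_1$-integral in \eqref{direction} is finite. Since $\tr(P_E\var_\xi)\geq|P_E(\xi_2-\xi_3)|^2/(2m)$, it follows that $\widehat{f_1}\in L^2$. The same applies to the other $\widehat{f_i}$.
\end{remark}

\section{Preliminaries regarding subspaces}\label{sec:prelim}

Let $W$ be any $N$-dimensional subspace of $\R^D$. Write $\xi=\eta+r\omega$, where $\eta\in W^\perp$, $r=|P_W\xi|$, and $\omega$ lies in the unit sphere of $W$, with surface measure $d\omega$. For a function $H$ on $\R^D$, let $AH(\xi)=AH(\eta,r)$ be the mean value of $H(\eta+r\omega)$ over $\omega$, and set
\[
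\|H\|_W^2=\int_{\R^D}|H(\xi)|^2\,|P_W\xi|^{N-2}\,d\xi.
\]
On each sphere the weight is constant and $H-AH$ is orthogonal to the constants. So, when $\|H\|_W<\infty$,
\begin{equation}\label{pyth}
\|AH\|_W^2=\|H\|_W^2-\|H-AH\|_W^2.
\end{equation}

\begin{lemma}\label{lem:trace}
Suppose that $H\in L^1(\R^D)$ and $\|H\|_W<\infty$, and let
\[
U(x,t)=\frac1{(2\pi)^{D}}\int_{\R^D}e^{i(x\cdot\xi-t|\xi|^2)}H(\xi)\,d\xi.
\]
Then
\[
\int_\R\int_{W^\perp}|U(x,t)|^2\,dxdt=\kappa\,\|AH\|_W^2,
\qquad\text{where }\ \kappa=\frac{\pi|\Sph^{N-1}|}{(2\pi)^{D+N}}.
\]
\end{lemma}

\begin{proof}
Use $\tau=|\xi|^2=|\eta|^2+r^2$ as a coordinate in place of $r$, so that $d\xi=\frac12r^{N-2}\,d\omega d\eta d\tau$. Put $J=\frac12|\Sph^{N-1}|r^{N-2}$. For $x\in W^\perp$ the phase does not depend on $\omega$, and therefore
\[
U(x,t)=\frac1{(2\pi)^{D}}\iint_{\tau>|\eta|^2}e^{i(x\cdot\eta-t\tau)}J\,AH\,d\eta d\tau.
\]
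The function $J\,AH$ is integrable in $(\eta,\tau)$, and the same change of variables gives
\[
\iint_{\tau>|\eta|^2}|J\,AH|^2\,d\eta d\tau=\int_{\R^D}J\,|AH|^2\,d\xi=\tfrac12|\Sph^{N-1}|\,\|AH\|_W^2.
\]
Now apply Plancherel's theorem on $W^\perp\times\R$, which contributes the factor $(2\pi)^{D-N+1}$.
\end{proof}

We need two facts about the particular subspace $W=W_E$. First,
\[
W^\perp=\{(y+z_1,\dots,y+z_m):y\in E,\ z_1,\dots,z_m\in E^\perp\},
\]
because the right-hand side is orthogonal to $W$ and has dimension $n+mk=D-N$. The displayed point has squared length $m|y|^2+\sum|z_i|^2$, so Lebesgue measure on $W^\perp$ is $m^{n/2}\,dy\,dz_1\cdots dz_m$. Hence, for nonnegative $h_i$,
\begin{equation}\label{fubini}
\int_E\prod_{i=1}^mT_{d,k}h_i(y+E^\perp)\,dy=m^{-n/2}\int_{W^\perp}h_1\otimes\cdots\otimes h_m.
\end{equation}
Secondly, the vector $(P_E(\xi_i-\bar\xi))_{i=1}^m$ lies in $W$ and differs from $\xi$ by an element of $W^\perp$. It is therefore $P_W\xi$, and
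\begin{equation}\label{variance}
|P_W\xi|^2=\sum_{i=1}^m|P_E(\xi_i-\bar\xi)|^2=m\tr(P_E\var_\xi).
\end{equation}

\section{Proof of Theorem \ref{thm:direction}}\label{sec:direction}

Take $W=W_E$. By \eqref{variance}, the right-hand side of \eqref{direction} equals $m^{-n/2}\kappa\|G\|_W^2$, and we may assume that this is finite.

Suppose first that every $\widehat{f_i}$ is integrable. Lemma \ref{lem:trace} applies with $H=G$ and $U(x,t)=\prod_iu_i(x_i,t)$, and together with \eqref{fubini} it gives
\begin{equation}\label{identity}
\Lambda_E=m^{-n/2}\kappa\,\|AG\|_W^2.
\end{equation}
For the data \eqref{gauss}, $G$ is a function of $|\xi|^2$ and $\sum_i\xi_i$. Neither depends on $\omega$, so $AG=G$ and there is equality in \eqref{direction}.

For general data, apply \eqref{identity} with each $\widehat{f_i}$ cut off to the ball of radius $R$. Call the resulting functions $u_i^R$ and $G^R$, and let $R\to\infty$. Then $\|G^R-G\|_W\to0$ by dominated convergence, so $\|AG^R\|_W\to\|AG\|_W$ by \eqref{pyth}. Also $u_i^R(\cdot,t)\to u_i(\cdot,t)$ in $L^2(\R^d)$ uniformly in $t$. Thus
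\[
T_{d,k}(|u_i^R(\cdot,t)|^2)(y+E^\perp)\to T_{d,k}(|u_i(\cdot,t)|^2)(y+E^\perp)
\]
in $L^1_{\mathrm{loc}}(E\times\R)$, and hence almost everywhere along a subsequence. Fatou's lemma and \eqref{pyth} now give
\[
\Lambda_E\leq m^{-n/2}\kappa\,\|AG\|_W^2=m^{-n/2}\kappa\,\big(\|G\|_W^2-\|G-AG\|_W^2\big).
\]
This proves \eqref{direction}, and shows that equality forces $G=AG$ almost everywhere. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:unique}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Integrating \eqref{direction} over $E\in\G{n}$ gives \eqref{main}, with equality for the data \eqref{gauss}. For these data the right-hand side is finite and positive, so the constant is optimal.

Conversely, if the two sides of \eqref{main} are finite and equal, then so are the two sides of \eqref{direction} for almost every $E$. Hence $G$ is radial in $W_E$ for a dense set of $E$. By Proposition \ref{prop:gauss} the $\widehat{f_i}$ have the form \eqref{gauss}, and by Fourier inversion so do the $f_i$.
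\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Derivatives are taken in the sense of distributions, and $\langle\cdot,\cdot\rangle$ is the bilinear pairing with test functions. For $e\in\R^d$ write $s(\zeta)=e\cdot\zeta$ and $\partial=e\cdot\nabla$ on $\R^d$, and write $s_p$, $\partial_p$ for the same objects in the variable $\xi_p$. We claim that, for distinct indices $i,j,l$,
\begin{equation}\label{rotation}
\big[(s_j-s_l)\partial_i+(s_l-s_i)\partial_j+(s_i-s_j)\partial_l\big](g_1\otimes\cdots\otimes g_m)=0.
\end{equation}
Indeed, a function radial in $W_E$ is invariant under the rotations of $W_E$, and so is annihilated by their generators
\[
(v\cdot\xi)\,w\cdot\nabla-(w\cdot\xi)\,v\cdot\nabla,\qquad v,w\in W_E.
\]
Let $e^{(p)}\in(\R^d)^m$ have $e$ in position $p$ and zeros elsewhere. If $e\in E$ for some $E$ in the given dense set, the choice $v=e^{(j)}-e^{(l)}$, $w=e^{(i)}-e^{(l)}$ gives \eqref{rotation}. Such $e$ are dense in $\R^d$, and the left-hand side of \eqref{rotation} is a polynomial in $e$. So \eqref{rotation} holds for all $e$.

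Fix $e\neq0$. For each $p$, the functions $g_p$ and $sg_p$ are linearly independent, since $s$ is not constant on any set of positive measure. We may therefore choose $\varphi_p,\psi_p\in C_c^\infty(\R^d)$ with
\[
\langle g_p,\varphi_p\rangle=\langle sg_p,\psi_p\rangle=1,\qquad
\langle sg_p,\varphi_p\rangle=\langle g_p,\psi_p\rangle=0.
\]
Put $\alpha_p=\langle\partial g_p,\psi_p\rangle$ and $\beta_p=\langle\partial g_p,\varphi_p\rangle$. Pairing \eqref{rotation} with $\varphi_p(\xi_p)$ for every $p\neq i,j$ leaves
\[
\big[s_j\partial_i-s_i\partial_j+\beta_l(s_i-s_j)\big]\,g_i(\xi_i)g_j(\xi_j)=0,
\]
and pairing this with $\psi_j(\xi_j)$ leaves
\[
\partial g_i=(\alpha_js+\beta_l)\,g_i.
\]
Testing the last equation against $\psi_i$ and $\varphi_i$ shows that $\alpha_i=\alpha_j$ and $\beta_i=\beta_l$. Since $m\geq3$ and $i,j,l$ were arbitrary distinct indices, there are $\alpha(e),\beta(e)\in\C$ such that
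\begin{equation}\label{ode}
e\cdot\nabla g_i=\big(\alpha(e)\,e\cdot\zeta+\beta(e)\big)\,g_i\qquad(1\leq i\leq m).
\end{equation}

Letting $e$ run through the standard basis, we obtain $\nabla g_i=(B\zeta+b)g_i$, where the diagonal matrix $B$ and the vector $b\in\C^d$ do not depend on $i$. Compare this with \eqref{ode} for $e=(1,\dots,1)$. The affine functions $e\cdot(B\zeta+b)$ and $\alpha(e)\,e\cdot\zeta+\beta(e)$ agree almost everywhere on $\{g_1\neq0\}$, which has positive measure, so they coincide. Thus all the diagonal entries of $B$ have the same value, say $2a$, and
\[
\nabla\big(e^{-a|\zeta|^2-b\cdot\zeta}g_i\big)=0.
\]
Hence each $g_i$ is a nonzero multiple of $e^{a|\zeta|^2+b\cdot\zeta}$, and $\mathrm{Re}(a)<0$ because $g_i\in L^2$.
\end{proof}

\section{Appendix on the constant}\label{sec:constant}

This section is not used in the proofs. The constant printed in \cite[Theorem 2.1]{BBFGI} is, in our notation,
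\[
\frac{\pi|\Sph^{N-1}|}{(2\pi)^{D+N}}\,m^{\frac{N+k-3}{2}}=(d+1)^{\frac{d-1}{2}}\,\K.
\]
The extra factor arises in the proof of \cite[Proposition 4.1]{BBFGI}, where a $d\times d$ matrix variable is multiplied on the right by a matrix $M$ with $\det M=\sqrt{d+1}$. The Jacobian of this substitution is $(\det M)^d$, whereas $\det M$ is used there. The quotient of the two is exactly $(d+1)^{(d-1)/2}$.

In the plane the value can be checked directly. For $f(x)=\pi^{-1/2}e^{-|x|^2/2}$ we have $\|f\|_2=1$ and
\[
|u(x,t)|^2=\frac{e^{-|x|^2/\lambda}}{\pi\lambda},\qquad
X(|u(\cdot,t)|^2)(\ell_{\theta,s})=\frac{e^{-s^2/\lambda}}{\sqrt{\pi\lambda}},\qquad\lambda=1+4t^2.
\]
Consequently
\[
\|X(|u|^2)\|_{L^3(\R\times\mathcal L)}^3=\pi\int_\R\frac{dt}{\sqrt3\,\pi(1+4t^2)}=\frac{\pi}{2\sqrt3},
\]
in agreement with Theorem \ref{thm:main2}.

\end{document}
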